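# Sharp inequalities for the worst case false discovery rate (FDR) of step up tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heesen and Janssen identified the limit $\beta$ of the worst case FDR of step up tests generated by a rejection curve. We prove a finite sample inequality which yields the bound $\beta+O(1/n)$, with the best possible first order constant and without continuity or differentiability of the curve. It also determines how much the asymptotically optimal critical values must be adjusted for FDR control under independence. If $j\alpha/(n+b-j(1-\alpha))$ is truncated at $\lambda$, then $b=1/((1-\alpha)(1-\lambda))$ is the smallest constant which works for all $n$. Without truncation the smallest $b$ is asymptotically $c_*(\alpha n/(1-\alpha))^{1/3}$, where $c_*$ is given by a Brownian first passage problem. In a second part the limit $\beta$ is extended to locally dependent PRDS and reverse martingale models, and the optimal modification of the Storey estimator for these models is derived.

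## 1 Introduction

A step up (SU) test for $n$ hypotheses compares the ordered $p$-values with critical values $\alpha_1\le\dots\le\alpha_n$. The linear choice of Benjamini and Hochberg [2] (BH) controls the false discovery rate, but it leaves part of the level $\alpha$ unused when some hypotheses are false. Finner et al. [7] therefore introduced the asymptotically optimal rejection curve (AORC) $f_\alpha(t)=t/(\alpha+(1-\alpha)t)$. Its critical values are the case $b=0$ of

$$a_j=a_j(n,\alpha,b)=\frac{j\alpha}{n+b-j(1-\alpha)},\qquad 0\le j\le n. \tag{1.1}$$

General curves were treated by Heesen and Janssen [13, Theorem 5.1]. Let $x_0<1$ and let $f:[0,x_0]\to[0,1]$ be non-decreasing, continuous and left differentiable, with $f(0)=0$, $f(x_0)=1$ and $f(x)\ge(1+\varepsilon)x$ for some $\varepsilon>0$. They showed that under independence the upper limit of the worst case FDR is

$$\beta=\sup_{0<x\le x_0}\frac{x}{1-x}\,\frac{1-f(x)}{f(x)}. \tag{1.2}$$

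This gives no guarantee at a fixed sample size, and the finite sample theory of curves near the AORC is incomplete. Gavrilov et al. [10] proved that $b=1$ suffices for the step down test based on (1.1). For the SU test this choice fails, see Gontscharuk [11]. The adjustments in [7], [8], [13] and in Benditkis and Janssen [1] are computed numerically for each $n$. Explicit SU tests with proven control are due to Blanchard and Roquain [4, Theorem 9] and, for $n$ not too small, to Ditzhaus and Janssen [6, Theorem 2.1]. Their critical values are

$$\frac{(1-\lambda)j\alpha}{n+1-j}\wedge\lambda\qquad\text{and}\qquad \frac{(1-\lambda)j\alpha}{n-j(1-\alpha)}\wedge\lambda, \tag{1.3}$$

respectively. Both contain a factor $1-\lambda$ which persists as $n\to\infty$. To our knowledge, neither the size of the finite sample excess over (1.2) nor the growth rate of the necessary adjustment $b$ has been determined.

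We answer both questions. After the notation of Section 2, the main inequality is stated in Section 3. Section 4 applies it to the AORC and to general curves, and shows that the resulting bounds are sharp. Section 5 deals with local dependence and improves the block model result [13, Theorem 6.3]. All proofs are collected in Section 6. Their main new ingredient is Lemma 6.2: the family (1.1) reproduces itself, with the same $b$, when the test is restarted at its first crossing point. This permits an induction on the number of true hypotheses.

## 2 Basic notation and dependence models

We use the framework of [13]. Let $p=(p_1,\dots,p_n)$ be the $p$-values. We write $\epsilon_i=1$, and call $p_i$ true, if the $i$-th null hypothesis is true. The vector $\epsilon\in\{0,1\}^n$ may be random, and $N=\sum_i\epsilon_i$. Given $\epsilon$, each true $p$-value is uniform on $(0,1)$.

**Definition 2.1.** All conditions are understood given $\epsilon$.

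(a) In the *basic independence (BI) model* the true $p$-values are independent of each other and of the vector of false $p$-values.

(b) In the *PRDS model* $t\mapsto P(p\in C\mid p_i\le t)$ is non-increasing for each true $p_i$ and each decreasing Borel set $C$.

(c) In the *reverse martingale model* $1\{p_i\le t\}/t$ is, for each true $p_i$, a reverse martingale with respect to $\sigma(1\{p_j\le s\}:j\le n,\ s\ge t)$.

Model (a) is contained in (b) and in (c). Let $R(t)$ count all $p$-values $\le t$, and let $V(t)$ count the true ones. For critical values $0=\alpha_0<\alpha_1\le\dots\le\alpha_n<1$ the SU test is given by

$$R=\max\{0\le j\le n:R(\alpha_j)\ge j\},\qquad \tau=\alpha_R,\qquad V=V(\tau).$$

It rejects the $R=R(\tau)$ hypotheses with $p_i\le\tau$. With $0/0=0$ we put $FDR=E(V/R)$. The *worst case FDR*, denoted by $FDR_n^*$, is the supremum over the BI model.

The Dirac uniform configuration $DU(n,\nu)$ consists of $\nu$ independent true $p$-values and $n-\nu$ false $p$-values equal to $0$. Its expectation is denoted by $E_{n,\nu}$.

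## 3 Inequalities for the FDR

This section addresses the following question.

* Which adjustment $b$ guarantees FDR control for every SU test whose critical values lie below (1.1)?

**Theorem 3.1.** *Let $0<\alpha<1$ and $b\ge1$, and let $\alpha_j\le a_j(n,\alpha,b)$ for all $j$. Assume one of the conditions*

$$\text{(i)}\quad (n+1)\max_{1\le j\le n}\frac{\alpha_j}{j}\le1-\frac1b,\qquad\qquad\text{(ii)}\quad (b-1)^3\ge\frac94\,\frac{\alpha(n+b)}{1-\alpha}.$$

*Then $FDR_n^*\le\alpha$.*

For arbitrary critical values and $b\ge0$ introduce

$$\beta_n(b)=\max_{1\le j\le n}\frac{\alpha_j}{1-\alpha_j}\,\frac{n-j+b}{j}.$$

Then $\beta_n(0)$ is the discrete version of (1.2). Moreover, $\beta_n(b)\le\alpha$ holds iff $\alpha_j\le a_j(n,\alpha,b)$ for all $j$. The choice $\alpha=\beta_n(b)$ gives the next result, which is trivial when its right hand side is at least $1$.

**Corollary 3.1.** *Every SU test with $\rho_n:=(n+1)\max_j\alpha_j/j<1$ satisfies*

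$$FDR_n^*\le\beta_n\Big(\frac1{1-\rho_n}\Big). \tag{3.1}$$

No monotonicity of $j\mapsto\alpha_j/j$ is required.

**Example 3.1.** Take $n=300$, $\alpha=0.05$, $b=1$ and $\alpha_j=\min(a_j,ja_k/k)$. The worst case FDR of these tests was computed in [13, Table 1].

| $k$ | 223 | 250 | 283 |
|---|---|---|---|
| exact value | 0.05009 | 0.05020 | 0.05098 |
| bound (3.1) | 0.05013 | 0.05030 | 0.05244 |
| bound $n\max_j\alpha_j/j$ of [13, Proposition 4.1] | 0.168 | 0.236 | 0.467 |

## 4 Applications under independence

### 4.1 FDR control

We begin with the truncated AORC of [7, Example 3.3].

**Theorem 4.1.** *Let $0<\alpha,\lambda<1$ and $\eta=(1-\alpha)(1-\lambda)$. Consider the SU test with $\alpha_j=a_j(n,\alpha,b)\wedge\lambda$.*

*(a) If $b\ge1/\eta$, then $FDR_n^*\le\alpha$ for every $n$.*

*(b) For fixed $0\le b\le1/\eta$,*

$$\lim_{n\to\infty}n\,(FDR_n^*-\alpha)=\frac{1-\eta}{1-\lambda}\Big(\frac1\eta-b\Big).$$

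*Hence no constant $b<1/\eta$ gives FDR control for all $n$.*

For $\alpha=0.05$ and $\lambda=1/2$ the value $b=2.11$ is therefore valid at every sample size, and the factor $1-\lambda$ of (1.3) is not needed.

Without truncation the adjustment has to grow. Let $b_n(\alpha)$ be the infimum of all $b>0$ for which the SU test with critical values (1.1) satisfies $FDR^*_n\le\alpha$. For a standard Brownian motion $B$ define

$$T_{x,\gamma}=\inf\{t\ge0:x+\gamma t-t^2+B(t)\le0\},$$

$$c_*=\inf\{x>0:E(T_{x,\gamma})\ge\gamma\text{ for all }\gamma\ge0\}.$$

**Theorem 4.2.** *We have $0<c_*\le(9/4)^{1/3}$, and for every $0<\alpha<1$*

$$\lim_{n\to\infty}\frac{b_n(\alpha)}{(\alpha n/(1-\alpha))^{1/3}}=c_*.$$

Thus condition (ii) of Theorem 3.1 is asymptotically optimal up to a universal factor. For $\alpha=0.05$ it is met by $b=6$ when $n=10^3$ and by $b=51$ when $n=10^6$. We do not know a closed form for $c_*$. Passage times of the type $T_{x,\gamma}$, together with the cube root scaling, are familiar from nearly critical epidemics, see Martin-Löf [15].

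### 4.2 Worst case FDR of rejection curves

Let $h:(0,1]\to(0,1)$ be non-decreasing and put $\alpha_j=h(j/n)$. Define

$$\rho=\sup_u\frac{h(u)}u,\qquad D=\sup_u\frac{h(u)}{u(1-h(u))},\qquad\beta=\sup_u\frac{h(u)}{1-h(u)}\,\frac{1-u}u. \tag{4.1}$$

**Theorem 4.3.** *Assume $\rho<1$.*

*(a) For all $n>\rho/(1-\rho)$,*

$$FDR_n^*\le\beta+\frac{D}{(1-\rho)n-\rho}.$$

*(b) $FDR_n^*\to\beta$ as $n\to\infty$.*

*(c) For each curve $h=f_\alpha^{-1}\wedge\lambda$ with $0<\alpha,\lambda<1$ we have $n(FDR_n^*-\beta)\to D/(1-\rho)$. Thus neither the order nor the leading constant in (a) can be improved in general.*

**Remark 4.1.** Theorem 5.1 of [13] is contained in (b). For their curves $f$ the left continuous inverse $h=f^{-1}$ has $\rho\le1/(1+\varepsilon)$. The suprema in (1.2) and (4.1) agree, because $f(h(u))=u$ and because $h(u)\ge x$ whenever $u>f(x)$.

## 5 Applications under dependence

We call the true $p$-values *$m$-locally dependent* if, given $\epsilon$, the following holds. Each true index $i$ belongs to a set $G_i$ of at most $m$ true indices such that $p_i$ is independent of the vector of true $p$-values outside $G_i$. Independent blocks of size at most $m$ are an example, but the sets $G_i$ may also overlap. Nguyen and Fithian [16] study FDR control under dependency graphs of this kind.

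**Proposition 5.1.** *Assume the PRDS or the reverse martingale model, and put $\Delta_n=\sup_t(V(t)-Nt)/n$. Then*

$$FDR\le\beta_n(0)+\frac{E(\Delta_n)}{1-\alpha_n}.$$

*Under $m$-local dependence with $m\le n$ we have $E(\Delta_n)\le2(m/n)^{1/3}$. Consequently, Theorem 4.3 (b) remains true for the supremum over these larger models whenever $m=o(n)$.*

For $0<\lambda<1$ and $\kappa>0$ consider now the adaptive SU test with

$$\hat\alpha_j=\frac{j\alpha}{\hat n_0}\wedge\lambda,\qquad\hat n_0=\frac{n-R(\lambda)+\kappa}{1-\lambda}. \tag{5.1}$$

The case $\kappa=1$ is the test of Storey et al. [17]. For $k$ blocks of maximal size $m$ in the reverse martingale model, [13, Theorem 6.3] gives FDR control if $\kappa\ge m+(mk-n)+(n-N_{\min})$. Here $N_{\min}$ is a known lower bound for $N$. The simulations there suggest that $\kappa\approx m$ should be enough.

Guo and Sarkar [12] use $\kappa=m$ for positively dependent blocks, but in a different, two-stage test and with a restriction on $\lambda$. MacDonald et al. [14, Section 4.2] raise the question of finite sample control under block and related types of dependence.

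**Theorem 5.1.** *Assume the PRDS or the reverse martingale model with $m$-locally dependent true $p$-values.*

*(a) If $\kappa\ge m$, then the test (5.1) satisfies $FDR\le\alpha$.*

*(b) For all $0<\alpha,\lambda<1$ and $0<\kappa<m$ there is such a model with $FDR>\alpha$.*

## 6 Technical results and proofs

Throughout put

$$\bar n=n+b,\qquad K=\frac{\alpha\bar n}{1-\alpha},\qquad y_j=\frac{K}{K+\bar n-j}=\frac{\alpha\bar n}{\bar n-(1-\alpha)j}.$$

Direct calculation gives $\alpha\le y_j\le1$ and

$$a_j=\frac{jy_j}{\bar n},\qquad y_j=\alpha+(1-\alpha)a_j,\qquad\alpha\bar n(1-a_j)=(\bar n-j)y_j. \tag{6.1}$$

The first lemma collects known tools, see [13, Section 7] and [1].

**Lemma 6.1.** *Consider deterministic critical values.*

*(a) $E(V/\tau)=E(N)$ holds in the reverse martingale model, and "$\le$" holds under PRDS.*

*(b) $E_{n,\nu}(V)=\nu E_{n,\nu-1}(\tau)$ for $1\le\nu\le n$.*

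*(c) If $\alpha_j\le a_j$ for all $j$, then in both models*

$$\bar n\,FDR\le\alpha E(N)+(1-\alpha)E(V). \tag{6.2}$$

*Equality holds in the BI model if $\alpha_j=a_j$ for all $j$.*

*Proof.* Part (a) is [13, Lemma 7.1 (a) and Remark 7.1 (c)].

For (b), let $p^{(i)}$ be $p$ with $p_i$ replaced by $0$. For SU tests $\{p_i\le\tau(p)\}=\{p_i\le\tau(p^{(i)})\}$. Integrate over $p_i$ and sum over the true indices.

For (c), note that $\alpha_j\le a_j$ is equivalent to $\bar n\alpha_j\le j(\alpha+(1-\alpha)\alpha_j)$. Hence $\bar nV/R\le\alpha V/\tau+(1-\alpha)V$, with equality if $\alpha_j=a_j$. Now apply (a). $\square$

For fixed $b\ge1$ and $0<c\le\infty$, let $SU(n,\alpha,c)$ be the test with critical values $\alpha_j=\min(a_j(n,\alpha,b),cj)$, $1\le j\le n$. For $n=0$ we put $\tau=0$.

**Lemma 6.2 (Restart).** *Consider $SU(n,\alpha,c)$ under $DU(n,\nu)$. Let $r=\min\{j\ge0:R(\alpha_j)\le j\}$ and $H=n-r$.*

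*(a) We have $H\le\nu$ and*

$$E\Big(\frac{H}{1-\alpha_r}\Big)=\nu,\qquad E\Big(\frac{1-\alpha_r}{H+1}\Big)\le\frac1{\nu+1}.$$

*(b) We have $\tau=\alpha_r+(1-\alpha_r)\tau'$, where, given $r$, $\tau'$ is the threshold of an SU test for $H$ independent uniform $p$-values. The critical values of that test are bounded by those of*

$$SU\Big(H,\ y_r,\ \frac{c\bar n}{H+b}\Big), \tag{6.3}$$

*with equality if $c=\infty$. The test (6.3) has the same constant $K$ as the original one.*

*Proof.* (a) Minimality of $r$ gives $R(\alpha_r)=r$. Put $Y_j=n-R(\alpha_j)$, so that $Y_0=\nu$ and $Y_r=H$. Given the indicators $1\{p_i\le\alpha_l\}$ for $i\le n$ and $l\le j$, the $Y_j$ remaining $p$-values are independent and uniform on $(\alpha_j,1)$. Thus $Y_{j+1}$ is conditionally binomial with parameters $Y_j$ and $(1-\alpha_{j+1})/(1-\alpha_j)$.

A binomial variable $X$ with parameters $k,\pi$ satisfies $E(1/(X+1))\le1/((k+1)\pi)$. Therefore $Y_j/(1-\alpha_j)$ is a martingale and $(1-\alpha_j)/(Y_j+1)$ is a supermartingale. Stop both at the bounded stopping time $r$. (Forward martingales were applied to step down tests in [1].)

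(b) Map the $H$ values above $\alpha_r$ affinely onto $(0,1)$. Since $R(\alpha_r)=r$, we have $R=r+R'$, where $R'$ belongs to the SU test for the rescaled values with critical values

$$\alpha'_k=\frac{\alpha_{r+k}-\alpha_r}{1-\alpha_r},\qquad 0\le k\le H.$$

Write $\alpha_j=j/z_j$ with $z_j=\max\{(\bar n-(1-\alpha)j)/\alpha,\ 1/c\}$. Then

$$\alpha_k'=\frac{kz_r+r(z_r-z_{r+k})}{(z_r-r)\,z_{r+k}}.$$

If $z_r=(\bar n-(1-\alpha)r)/\alpha$, then $z_r-z_{r+k}\le k(1-\alpha)/\alpha$. The numerator is then at most $k\bar n/\alpha$, while $z_r-r=(\bar n-r)/\alpha$. Otherwise $z_{r+k}=z_r=1/c\ge\bar n$, and $z_r/(z_r-r)\le\bar n/(\bar n-r)$. In both cases, for $k\ge1$,

$$\alpha_k'\le\frac{\bar n}{\bar n-r}\,\frac k{z_{r+k}}=\min\Big(\frac{ky_{r+k}}{H+b},\ \frac{kc\bar n}{H+b}\Big),$$

with equality if $c=\infty$.

Finally, $y_r=K/(K+H+b)$ gives $y_r(H+b)/(1-y_r)=K$. So (6.3) has the same $K$, and its $k$-th $y$-coefficient is $K/(K+H+b-k)=y_{r+k}$. By (6.1) we get $ky_{r+k}/(H+b)=a_k(H,y_r,b)$. $\square$

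**Lemma 6.3.** *Under $DU(n,n)$ the test $SU(n,\alpha,\infty)$ satisfies $P(R\ge j)\le y_n^{\,j}=(1+b/K)^{-j}$.*

*Proof.* Fix $1\le j\le n$ and put $\theta=j/(K+\bar n)=\alpha j/K$. As a product of independent reverse martingales,

$$L(t)=\prod_{i=1}^n\Big(1-\theta+\theta\,\frac{1\{p_i\le t\}}t\Big)$$

is a positive reverse martingale with $L(1)=1$. On $\{R=l\}$ with $l\ge j$, Bernoulli's inequality yields

$$L(a_l)=(1-\theta)^{n-l}\Big(1+\frac jl\,\frac{\bar n-l}K\Big)^l\ge(1-\theta)^{n-l}\,y_l^{-j}.$$

From $1-1/x\le\log x\le x-1$ we obtain

$$j\log\frac{y_n}{y_l}\ge\frac{j(n-l)}{K+\bar n-l}\ge\frac{j(n-l)}{K+\bar n-j}\ge-(n-l)\log(1-\theta).$$

Hence $\max_lL(a_l)\ge y_n^{-j}$ on $\{R\ge j\}$, and Doob's maximal inequality applies. $\square$

### 6.1 Proofs of Section 3

**Proof of Theorem 3.1.** Fix $b$; both conditions force $b>1$. Call a triple $(n,\alpha,c)$ *admissible* if

* (i) $(n+1)c\le1-1/b$, or
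* (ii) $c=\infty$ and $4(b-1)^3\ge9K$.

The triple in (6.3) inherits admissibility, because $K$ is unchanged and $(H+1)/(H+b)\le(n+1)/\bar n$. We prove by induction on $\nu$ the statement

$$(S_\nu)\qquad E_{n,\nu}\big(\alpha+(1-\alpha)\tau\big)\le\frac{\alpha\bar n}{\nu+1}\quad\text{for all admissible }(n,\alpha,c)\text{ with }n\ge\nu.$$

Let $(S_\nu^\circ)$ be its special case $n=\nu$, in which all hypotheses are true. The statement $(S_0^\circ)$ reads $\alpha\le\alpha b$ and is valid. The induction is completed by steps (I) and (II).

**(I)** *$(S_0^\circ),\dots,(S_\nu^\circ)$ imply $(S_\nu)$.* By (6.1) we have $(1-\alpha)(1-\alpha_r)\ge1-y_r$. Lemma 6.2 (b) thus gives

$$\alpha+(1-\alpha)\tau=1-(1-\alpha)(1-\alpha_r)(1-\tau')\le y_r+(1-y_r)\tau'. \tag{6.4}$$

The threshold of an SU test is non-decreasing in its critical values. We may therefore apply $(S_H^\circ)$ to (6.3). Given $r$, the expectation of (6.4) is at most

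$$\frac{y_r(H+b)}{H+1}=\frac{\alpha\bar n(1-a_r)}{H+1}\le\frac{\alpha\bar n(1-\alpha_r)}{H+1}. \tag{6.5}$$

Lemma 6.2 (a) now yields $(S_\nu)$.

**(II)** *$(S_{n-1})$ implies $(S_n^\circ)$.* Write $E=E_{n,n}$. We have to show

$$(1-\alpha)E(\tau)\le\frac{\alpha(b-1)}{n+1},\qquad\text{equivalently}\qquad\bar nE(\tau)\le\frac{K(b-1)}{n+1}. \tag{6.6}$$

Lemma 6.1 (b) and $(S_{n-1})$ give

$$E(R)=nE_{n,n-1}(\tau)\le\frac{\alpha b}{1-\alpha}=\frac{Kb}{\bar n}. \tag{6.7}$$

In case (i) we have $\tau\le cR$. Hence $(1-\alpha)E(\tau)\le\alpha bc\le\alpha(b-1)/(n+1)$, which is (6.6).

In case (ii), (6.1) yields

$$\bar n\tau=\alpha R+(1-\alpha)R\tau\le\alpha R+(1-\alpha)y_nR^2/\bar n.$$

By Lemma 6.3,

$$y_nE(R^2)\le y_n\sum_{j\ge1}(2j-1)y_n^{\,j}=\frac{y_n^2(1+y_n)}{(1-y_n)^2}\le\frac{2K^2}{b^2}.$$

Together with (6.7) and $(1-\alpha)K=\alpha\bar n$ this shows $\bar nE(\tau)\le\alpha K(b/\bar n+2/b^2)$. Put $d=b-1$. Then (6.6) follows if $b+2\bar n/b^2\le d\bar n/((n+1)\alpha)$. This holds because

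$$\frac{d\bar n}{(n+1)\alpha}=d\Big(1+\frac d{n+1}\Big)\Big(1+\frac{\bar n}K\Big)\ge d+\frac{d^2}{\bar n}+\frac{9\bar n}{4d^2}\ge d+1+\frac{2\bar n}{d^2}.$$

Here we used $d/K\ge9/(4d^2)$ and $d^2/\bar n+\bar n/(4d^2)\ge1$.

**(III)** The critical values in the theorem are bounded by those of an admissible test $SU(n,\alpha,c)$. Condition on $\epsilon$ and on the false $p$-values. We may assume $N=n_0\ge1$. Apply (6.2) to the given test. Its number $V$ can only grow when the critical values are enlarged and the false $p$-values are replaced by $0$. With $V$ and $\tau$ now referring to $SU(n,\alpha,c)$, Lemma 6.1 (b) gives

$$\bar n\,FDR\le\alpha n_0+(1-\alpha)E_{n,n_0}(V)=n_0E_{n,n_0-1}\big(\alpha+(1-\alpha)\tau\big). \tag{6.8}$$

By $(S_{n_0-1})$ the right hand side is at most $\alpha\bar n$. $\square$

### 6.2 Proofs of Section 4.1

**Proof of Theorem 4.1.** From $\alpha_j\le a_j\wedge\lambda$ we get

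$$\frac{\alpha_j}j\le\frac{\alpha+(1-\alpha)\alpha_j}{\bar n}\le\frac{1-\eta}{\bar n}.$$

For $b\ge1/\eta$ this implies condition (i) of Theorem 3.1, and (a) follows.

For (b) put $b'=(1-(1-\eta)(n+1)/n)^{-1}$. For large $n$ we have $b'\ge1/\eta\ge b$, and $b'\to1/\eta$. Corollary 3.1 gives the upper bound

$$FDR_n^*\le\beta_n(b')\le\alpha+(b'-b)\frac{1-\eta}{(1-\lambda)n}.$$

For the lower bound fix $0<t<\lambda$ and put

$$\eta_t=(1-\alpha)(1-t),\qquad\zeta=\frac\alpha{1-\eta_t},\qquad u=f_\alpha(t)=\frac{1-\zeta}{1-\alpha}.$$

Consider $DU(n,n_0)$ with $n_0=\lfloor\zeta n\rfloor$. Let $W=n-R=n_0-V$ and $r_0=(n-n_0)/(1-\alpha)$.

If $a_R>\lambda$, then $R(\lambda)=R\ge nf_\alpha(\lambda)$. On the other hand, $E(R(\lambda))/n\to1-\zeta(1-\lambda)<f_\alpha(\lambda)$. By Hoeffding's inequality the event $A=\{a_R\le\lambda\}$ fails with exponentially small probability.

Lemma 6.1 (a) gives $E(V(1-\tau)/\tau)=E(W)$. On $A$ we have $\alpha V(1-\tau)/\tau=(V/R)(W+b)$, and off $A$ both sides are $O(n)$. Therefore

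$$E\big((V/R-\alpha)(W+b)\big)=-\alpha b+o(1).$$

Insert $V/R-\alpha=(1-\alpha)(R-r_0)/R$ and $W+b=(\bar n-r_0)-(R-r_0)$. We obtain

$$(\bar n-r_0)(FDR-\alpha)=(1-\alpha)E\Big(\frac{(R-r_0)^2}R\Big)-\alpha b+o(1). \tag{6.9}$$

Extend $a_v$ to real $v$ by (1.1) and let $g(v)=v-(n-n_0)-n_0a_v$. On $A$ we have $g(R)=V(\tau)-n_0\tau$ and $R/n\le f_\alpha(\lambda)+o(1)$. The function $s\mapsto g(ns)/n$ converges uniformly to $s-(1-\zeta)-\zeta f_\alpha^{-1}(s)$. This limit is strictly concave with zeros $u$ and $1$. By the Glivenko–Cantelli theorem, $R/n\to u$ and $\tau\to t$ in probability.

Donsker's theorem now shows that $g(R)/\sqrt n$ is asymptotically $N(0,\zeta t(1-t))$. Moreover $g(r_0)=O(1)$, and $g'(v)\to1-\alpha/\zeta=\eta_t$ whenever $v/n\to u$. By the mean value theorem, $(R-r_0)/\sqrt n$ is asymptotically $N(0,\zeta t(1-t)/\eta_t^2)$. Since $\zeta t=\alpha u$, Fatou's lemma gives

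$$\liminf_{n\to\infty}\,(1-\alpha)E\Big(\frac{(R-r_0)^2}R\Big)\ge\frac\alpha{\eta_t}.$$

Finally $(\bar n-r_0)/n\to1-u=\alpha(1-t)/(1-\eta_t)$. Thus (6.9) yields

$$\liminf_{n\to\infty}n(FDR_n^*-\alpha)\ge\frac{1-\eta_t}{1-t}\Big(\frac1{\eta_t}-b\Big),$$

and we let $t\uparrow\lambda$. $\square$

**Proof of Theorem 4.2.** For the critical values (1.1) equality holds in (6.2). Hence the FDR is non-increasing in $b$, and the worst case is a Dirac uniform configuration.

Fix $x>0$ and take $b=x(\alpha n/(1-\alpha))^{1/3}$. Then $K\sim\alpha n/(1-\alpha)$ and $b\sim xK^{1/3}$. Under $DU(n,n_0)$ with $W=n-R$, formula (6.2) reads $\bar n\,FDR=n_0-(1-\alpha)E(W)$. Thus

$$FDR\le\alpha\iff E(W)\ge w^*:=\frac{n_0}{1-\alpha}-K. \tag{6.10}$$

Only the case $w^*\ge0$ is of interest. Put $\gamma_n=w^*/K^{2/3}$. The next two steps apply along arbitrary subsequences.

**(I)** *If $\gamma_n\to\gamma<\infty$, then $E(W)/K^{2/3}\to E(T_{x,\gamma})<\infty$.*

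Let $Z(w)=\#\{i:p_i>a_{n-w}\}$, so that $W=\min\{w:Z(w)\le w\}$. The variable $Z(w)$ is binomial with parameters $n_0$ and

$$s_w=1-a_{n-w}=\frac{w+b}{(1-\alpha)(K+w+b)}.$$

Consequently,

$$E(Z(w))-w=b+\frac{(w+b)(w^*-w-b)}{K+w+b}. \tag{6.11}$$

For $w=\lfloor tK^{2/3}\rfloor$, expression (6.11) divided by $K^{1/3}$ tends to $x+\gamma t-t^2$, and $n_0s_w/K^{2/3}\to t$. Both limits are locally uniform in $t$.

We use the functional limit theorem for the uniform tail empirical process [5, Section 5.1]. It states that, if $k\to\infty$ and $k/n_0\to0$, then

$$k^{-1/2}\big(\#\{i:p_i>1-kt/n_0\}-kt\big)$$

converges weakly to $B(t)$, uniformly on compact intervals. With $k=K^{2/3}$ it follows that the process $(Z(w)-w)/K^{1/3}$ converges weakly to $x+\gamma t-t^2+B(t)$. Almost surely this limit has a finite first zero and takes negative values immediately afterwards. Hence $W/K^{2/3}\to T_{x,\gamma}$ in distribution.

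Since there is no truncation, (6.9) holds without remainder. Here $0\le n-r_0=O(n^{2/3})$ and $FDR\le n_0/n=\alpha+O(n^{-1/3})$. Using $R\le n$ we get $E((R-r_0)^2)=O(n^{4/3})$. Thus $W/K^{2/3}$ is bounded in $L^2$, and its expectation converges.

**(II)** *If $\gamma_n\to\infty$, then $FDR\le\alpha$ for large $n$.*

Apply Lemma 6.2 with $c=\infty$ under $DU(n,n_0-1)$. Let $e(w)$ be the expected number of rejections $R'$ of the restarted test when $H=w$. We have $(H+b)\tau'\le R'$ and $1-y_r=y_r(H+b)/K$. So (6.4) gives

$$E\big(\alpha+(1-\alpha)\tau\big)\le E\Big(y_r\Big(1+\frac{e(H)}K\Big)\Big).$$

By (6.5) and Lemma 6.2 (a),

$$E\Big(y_r\Big(1+\frac{b-1}{H+b}\Big)\Big)\le E\Big(y_r\frac{H+b}{H+1}\Big)\le\frac{\alpha\bar n}{n_0}.$$

In view of (6.8) it suffices to prove

$$J:=E\Big(y_r\Big(\frac{e(H)}K-\frac{b-1}{H+b}\Big)\Big)\le0.$$

*1. Bounds for $e(w)$.* Lemma 6.3 gives $e(w)\le K/b$ for all $w$.

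For a second bound let $w\ge1$, $\omega=w+b$ and $q=K/(K+\omega/2)$. The restarted critical values with index $j\le\omega/2$ are at most $jq/w$. On $\{R'\le\omega/2\}$ the BH test at level $q$ therefore rejects at least $R'$ hypotheses. For that test Lemma 6.1 (b) gives

$$E_{w,\nu}(V)\le q\big(E_{w,\nu-1}(V)+w-\nu+1\big).$$

Iteration yields the known bound $E_{w,w}(V)\le\sum_kkq^k=q/(1-q)^2$, cf. [9]. On $\{R'>\omega/2\}$ we use Lemma 6.3 and arrive at

$$e(w)\le\frac{4K^2}{\omega^2}+\frac{2K}\omega+\omega\Big(1+\frac bK\Big)^{-\omega/2}.$$

With $v=\omega/K^{2/3}$ this implies, for large $n$ and all $w\ge1$,

$$\frac{\omega\,e(w)}K\le2+K^{1/3}\Big(\frac4v+v^2\exp(-xv/4)\Big).$$

Choose $\Gamma>0$ such that the last bracket is at most $x/4$ for $v\ge\Gamma$, and put $w_1=\lceil\Gamma K^{2/3}\rceil$. For large $n$ we then have $e(w)/K\le(b-1)/(2(w+b))$ for all $w\ge w_1$. Since $\alpha\le y_r\le1$,

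$$J\le\frac{P(H<w_1)}b-\frac{\alpha(b-1)}2\,\mu,\qquad\mu:=E\Big(\frac1{H+b}\Big). \tag{6.12}$$

*2. The probability in (6.12).* By the definition of $r$, the event $H<w_1$ implies $Z(w_1)<w_1$. Passing from $n_0$ to $n_0-1$ changes (6.11) by at most $1$. Hence $E(Z(w_1))-w_1\sim\Gamma\gamma_nK^{1/3}$, while $\mathrm{Var}(Z(w_1))\le ns_{w_1}=O(K^{2/3})$. Chebyshev's inequality gives $P(H<w_1)=O(\gamma_n^{-2})$.

*3. The mean $\mu$.* We have $H/(1-a_r)=(1-\alpha)(H+K-Kb/(H+b))$. So Lemma 6.2 (a) yields $E(H)\le w^*+Kb\mu$, and Jensen's inequality gives $1/\mu\le w^*+b+Kb\mu$. Either $1/\mu\le\sqrt{Kb}$ or $Kb\mu\le\sqrt{Kb}$. In both cases

$$1/\mu\le w^*+b+\sqrt{Kb}\sim\gamma_nK^{2/3}.$$

Altogether $K^{1/3}J\le O(\gamma_n^{-2})-(\alpha x/2+o(1))/\gamma_n$, which is eventually negative.

**(III)** Let $0<x<c_*$. Then $E(T_{x,\gamma})<\gamma$ for some $\gamma>0$. Choose $n_0$ with $\gamma_n\to\gamma$. By (I) and (6.10) the FDR exceeds $\alpha$ for large $n$, so $b_n(\alpha)\ge b$. Comparison with Theorem 3.1 (ii) shows $c_*\le(9/4)^{1/3}$.

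Let $x>c_*$. Since $T_{x,\gamma}$ is strictly increasing in $x$, we have $E(T_{x,\gamma})>\gamma$ for all $\gamma\ge0$. Suppose that $FDR>\alpha$ along a sequence of Dirac uniform configurations with $n\to\infty$. Then $\gamma_n>0$, and a subsequence of $\gamma_n$ converges in $[0,\infty]$. A finite limit contradicts (I) and (6.10), and an infinite limit contradicts (II). Thus $b_n(\alpha)\le b$ for large $n$.

Finally, $T_{x,1}\downarrow0$ almost surely as $x\downarrow0$. By dominated convergence $E(T_{x,1})<1$ for small $x$, and hence $c_*>0$. $\square$

### 6.3 Proofs of Section 4.2

**Proof of Theorem 4.3.** (a) We have $\rho_n\le\rho(n+1)/n<1$ and $\beta_n(b)\le\beta+bD/n$. Now apply Corollary 3.1.

(b) By (a) only a lower bound is needed. Fix $0<u<1$, put $x=h(u)<u$, and choose $\pi$ with $(u-x)/(1-x)<\pi<1$. Under $DU(n,n-\lceil\pi n\rceil)$ we have $R(x)/n\to\pi+(1-\pi)x>u$ in probability. Since $\alpha_{\lceil un\rceil}\ge x$, it follows that $P(R\ge un)\to1$. From $V/R=1-\lceil\pi n\rceil/R$ we get $\liminf FDR_n^*\ge1-\pi/u$. As $\pi\downarrow(u-x)/(1-x)$, this bound tends to $x(1-u)/((1-x)u)$. Take the supremum over $u$.

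(c) For these curves $\beta=\alpha$, $\rho=1-\eta$ and $D=(1-\eta)/(1-\lambda)$. The assertion is Theorem 4.1 (b) with $b=0$. $\square$

### 6.4 Proofs of Section 5

**Proof of Proposition 5.1.** We may assume $\beta_n(0)<1$. Take any $\alpha\in(\beta_n(0),1)$. Then $\alpha R\ge\tau(n-R)/(1-\tau)$, also when $R=0$. Since $n-R\ge N-V$,

$$\alpha N+(1-\alpha)V-\alpha n\le V-\alpha R\le V-\frac{\tau(N-V)}{1-\tau}=\frac{V-N\tau}{1-\tau}\le\frac{n\Delta_n}{1-\alpha_n}.$$

Use (6.2) with $b=0$ and let $\alpha\downarrow\beta_n(0)$.

Under $m$-local dependence $\mathrm{Var}(V(t)\mid\epsilon)\le nm/4$. By monotonicity,

$$\Delta_n\le\frac1k+\frac1n\max_{l\le k}|V(l/k)-Nl/k|.$$

Hence $E(\Delta_n)\le1/k+\sqrt{km/(4n)}$, and $k=\lceil(n/m)^{1/3}\rceil$ gives the stated bound. The last assertion follows because $\beta_n(0)\le\beta$, $\alpha_n\le\rho$, and the models contain the BI model. $\square$

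**Proof of Theorem 5.1.** (a) Condition on $\epsilon$. Let $M$ count the true $p$-values above $\lambda$, and let $M_i$ count those with index outside $G_i$. Then $p_i$ is independent of $M_i$, and $M\le M_i+m\le(1-\lambda)\hat n_0$. We claim that

$$FDR\le\alpha\sum_{i:\epsilon_i=1}E\Big(\frac{1-\lambda}{M_i+m}\Big). \tag{6.13}$$

This proves (a), since by independence the sum equals

$$\sum_{i:\epsilon_i=1}E\Big(\frac{1\{p_i>\lambda\}}{M_i+m}\Big)\le\sum_{i:\epsilon_i=1}E\Big(\frac{1\{p_i>\lambda\}}{M}\Big)\le1.$$

In the reverse martingale model, [13, Lemma 6.1] states that

$$FDR=E\Big(V(\lambda)\min\Big\{\frac\alpha{\lambda\hat n_0},\frac1{R(\lambda)}\Big\}\Big). \tag{6.14}$$

Thus $FDR\le(\alpha/\lambda)\sum_{i:\epsilon_i=1}E\big((1-\lambda)1\{p_i\le\lambda\}/(M_i+m)\big)$. By independence this is (6.13).

Under PRDS we adapt the conditioning argument of [12] and the telescoping argument of [3]. Fix a true index $i$ and an integer $z\ge0$. The set $\{R\ge k,M_i\le z\}\cup\{M_i<z\}$ is decreasing, and $P(M_i<z\mid p_i\le t)$ does not depend on $t$. Hence

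$$\psi_k(t)=P(R\ge k,\ M_i=z\mid p_i\le t)$$

is non-increasing in $t>0$. Put $s=\alpha(1-\lambda)/(z+m)$. On $\{M_i=z\}$ the rejection of hypothesis $i$ implies $p_i\le sR$. The contribution of $i$ and $z$ to the FDR is therefore at most

$$\sum_{k=1}^n\frac{P(p_i\le sk,\ R=k,\ M_i=z)}k\le s\sum_{k=1}^n\big(\psi_k(sk)-\psi_{k+1}(s(k+1))\big)\le sP(M_i=z).$$

Summation over $z$ and $i$ gives (6.13).

(b) Take $k$ independent blocks, each consisting of $m$ identical true $p$-values. This model is PRDS and a reverse martingale model [13, Example 6.1]. Let $X$ be binomial with parameters $k,\lambda$ and put $Y=k-X$. By (6.14),

$$FDR=E\Big(\min\Big\{\frac{\alpha(1-\lambda)}\lambda\,\frac X{Y+\kappa/m},\ 1\Big\}\Big).$$

Since $\alpha<1$, Hoeffding's inequality shows that dropping the minimum changes the expectation by an amount exponentially small in $k$. Without the minimum, a shift of the binomial summation index gives

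$$\alpha E\Big(\frac{Y\,1\{Y\ge1\}}{Y-1+\kappa/m}\Big)\ge\alpha(1-\lambda^k)\frac k{k-1+\kappa/m}.$$

For $\kappa<m$ the right hand side exceeds $\alpha$ by a term of order $1/k$. Hence $FDR>\alpha$ for large $k$. $\square$
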